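\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\F}{\mathbb F_2}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\idim}{\operatorname{inj.dim}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Minimal injective resolutions for the Steinberg summands\\ of Thom spectra: all powers of the Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_n$ be the Steinberg module of Mitchell and Priddy and $\omega_n$ the top Dickson invariant. Hai, Schwartz and Nam found the minimal injective resolution of $\omega_nL_n$ in the category of unstable modules over the mod $2$ Steenrod algebra. We treat $\omega_n^mL_n$ for all $n,m\ge1$. The minimal resolution consists of $n+1$ strands, and we compute the first term of each from the binary expansion of $m$. It has length $n$ exactly when $m=1$, $2$ or $4$, and its terms are then $L_{n-s}\otimes J(m(2^s-1))$. In general the length is $cm+O(n)$, with an absolute implied constant, and we determine the slope $c$. For $n\ge4$ it is $7/6$ when $m$ is odd and $15/28$ when $m$ is even.
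\end{abstract}

\tableofcontents

\section{Introduction}

The injective objects of the category $\U$ of unstable modules over the mod $2$ Steenrod algebra $\A$ have been classified \cite{LS}. Yet for most modules coming from topology neither the terms nor the length of the minimal injective resolution are known. This article studies both for the modules $\omega_n^mL_n$. Here $\omega_n$ is the product of the nonzero linear forms in $n$ variables and $L_n$ is the Steinberg module of \cite{MP}. Thus $\omega_n^mL_n$ is the cohomology of the Steinberg summand of the Thom spectrum, over $B(\mathbb Z/2)^n$, of $m+1$ copies of the reduced regular representation \cite{Tak}.

Put $d_s=2^s-1$. The Poincar\'e series of $L_n$ is $\ell_n=\prod_{i=1}^nq^{d_i}/(1-q^{d_i})$. Let $\mu_{s,m}$ be the sum of the $q^{i_1+\dots+i_s}$ over the sequences of positive integers with $i_r\le2i_{r+1}$ and $i_s\le m$. Then
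\begin{equation}\tag{\bf A}\label{andrews}
q^{md_n}\ell_n=\sum_{s=0}^n(-1)^s\ell_{n-s}\,\mu_{s,m}.
\end{equation}
For $m=1$ this is Andrews' identity for Minc's partition function \cite{And}, and $\mu_{s,1}$ is the Poincar\'e series of the Brown--Gitler module $J(d_s)$. Hai, Schwartz and Nam \cite{HSN} lifted that case to a minimal injective resolution of $\omega_nL_n$ with terms $L_{n-s}\otimes J(d_s)$. Hai \cite{Hai12} obtained the odd-primary analogue from a Koszul complex.

For arbitrary powers of $\omega_n$, Bourguiba, Lannes, Schwartz and Zarati \cite{BLSZ} resolve the ideal generated by that power by a complex of length $n$. Powell \cite{Pow} has recently constructed these complexes algebraically over every finite field. Their terms are not injective in $\U$ in general. For the Steinberg summand with $m=1$, Hai showed that they are, which recovers the resolution of \cite{HSN}; see \cite{Hai22} and the introduction of \cite{BLSZ}.

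In Section \ref{construction} we define, by generators and relations, a finite unstable module $K_{s,m}$ with Poincar\'e series $\mu_{s,m}$. Let $E^\bullet_{s,m}$ be its minimal injective resolution. It is a finite complex of finite sums of Brown--Gitler modules.

\begin{theorem}\label{main1}
Let $n,m\ge1$, and write $m=2^{k_1}+\dots+2^{k_h}$ with $k_1>\dots>k_h$.
\begin{enumerate}
\item The minimal injective resolution of $\omega_n^mL_n$ in $\U$ has terms
$$\I^p_{n,m}=\bigoplus_{s=0}^{\min(p,n)}L_{n-s}\otimes E_{s,m}^{p-s}.$$
\item For every $s\ge0$,
$$E^0_{s,m}=\bigoplus_{s=u_1\ge u_2\ge\dots\ge u_h\ge0}J\big(2^{k_1}d_{u_1}+\dots+2^{k_h}d_{u_h}\big).$$
\end{enumerate}
\end{theorem}

In particular the length is at least $n$. The next result says exactly how far the resolution of \cite{HSN} keeps its shape.

\begin{theorem}\label{main2}
For $n,m\ge1$ the following are equivalent:
\begin{enumerate}
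\item $\omega_n^mL_n$ has injective dimension $n$;
\item $K_{n,m}$ is injective;
\item $m\in\{1,2,4\}$.
\end{enumerate}
When they hold, the minimal injective resolution is
$$0\to\omega_n^mL_n\to L_n\to L_{n-1}\otimes J(m)\to L_{n-2}\otimes J(3m)\to\cdots\to J((2^n-1)m)\to0.$$
\end{theorem}

For the other values of $m$, degree considerations alone bound the length by $n+m(2^n-1)$. The true growth rate in $m$ is much smaller, and it stops depending on $n$ at $n=4$. Define $c_n$, according to the parity of $m$, by the table
$$\begin{array}{c|cccc}
&n=1&n=2&n=3&n\ge4\\ \hline
m\text{ odd}&1&1&7/6&7/6\\
m\text{ even}&1/3&1/2&1/2&15/28
\end{array}$$

\begin{theorem}\label{main3}
There is an absolute constant $C$ such that, for all $n,m\ge1$,
$$\max(n,\ c_nm-C)\ \le\ \idim_\U(\omega_n^mL_n)\ \le\ c_nm+3n+C.$$
\end{theorem}

So the length is $c_nm+O(n)$, and the case $m=1$ shows that the order of the error term cannot be lowered. We do not determine the exact length, nor the best coefficient of $n$, which lies between $1$ and $3$. Nor do we give a closed formula for all the higher terms of $E_{s,m}^\bullet$. Proposition \ref{hard} shows that such a formula would compute the cohomology of the Steenrod algebra.

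Section \ref{injectives} collects the material on injective modules. Section \ref{construction} constructs the resolution and proves Theorem \ref{main1}(1). In Section \ref{envelope} we embed $K_{s,m}$ in a module that is free over a large subalgebra of $\A$. This is the central step, and it yields Theorems \ref{main1}(2) and \ref{main2}. Theorem \ref{main3} is proved in Section \ref{length}, and Section \ref{applications} gives consequences for extension groups. The calculation of Margolis homology for the Steinberg summand is in the appendix.

\section{Injective unstable modules and their Margolis homology}\label{injectives}

We write $[N]$ for the Poincar\'e series of $N$, in the variable $q$. All maps and extensions have degree zero. Statements of \cite{HSN} are numbered as in the arXiv version.

\subsection{The Steinberg modules}

Let $S_n=\F[x_1,\dots,x_n]$ and let $e_n\in\F[\GL_n(\F)]$ be the Steinberg idempotent. Put $M_n=e_nS_n$ and $L_n=\omega_nM_n$, with $M_0=L_0=\F$. Then $L_1=x\F[x]$. For $n\ge1$ we have $M_n\cong L_n\oplus L_{n-1}$, and $L_n\subset L_j\otimes L_{n-j}\subset L_1^{\otimes n}$ \cite[2.2, 2.3]{HSN}.

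By \cite[2.5, 7.2]{HSN}, $L_n$ has a basis $w_I$ indexed by the sequences $I=(i_1,\dots,i_n)$ of positive integers with $i_r>2i_{r+1}$. The $w_I$ with $i_n>m$ span $\omega_n^mL_n$, and
\begin{equation}\label{leading}
w_I=w_{i_1,\dots,i_{n-1}}\,x_n^{i_n}+\sum_{i>i_n}y_ix_n^i,\qquad y_i\in L_{n-1}.
\end{equation}
In two variables $x,y$, with $\theta=y/x$, one has
\begin{equation}\label{relation}
w_{i,j}(x,y)=x^iy^j\big(\theta^{i-2j}+(1+\theta)^{i-2j}\big)(1+\theta)^j .
\end{equation}
For $m\ge1$, taking the coefficient of $x_n^m$ gives Takayasu's exact sequence \cite{Tak}
\begin{equation}\label{takayasu}
0\to\omega_n^mL_n\to\omega_n^{m-1}L_n\to\Sigma^m\omega_{n-1}^{2m}L_{n-1}\to0 .
\end{equation}

\subsection{The Brown--Gitler modules}

The module $J(t)$ is the injective envelope of $\Sigma^t\F$. By a theorem of Miller \cite[Chapter 2]{Sch}, it is the part of weight $t$ of $\F[z_0,z_1,\dots]$. Here $z_r$ has degree $1$ and weight $2^r$, $\Sq^1z_r=z_{r-1}^2$, $\Sq^1z_0=0$, and the Cartan formula holds. So a basis of $J(t)$ in degree $t-c$ is indexed by the sequences $(\alpha_1,\alpha_2,\dots)$ of nonnegative integers with
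\begin{equation}\label{Jbasis}
\sum_r\alpha_rd_r=c,\qquad\sum_r\alpha_r2^r\le t .
\end{equation}

The injective envelope of a finite unstable module $K$ is $\bigoplus_tJ(t)\otimes(\Soc K)^t$, where $\Soc K$ consists of the elements killed by all $\Sq^i$, $i>0$. The cokernel of the envelope has smaller top degree than $K$. The minimal resolution is therefore finite, and $J(t)$ occurs $\dim\Ext^p_\U(\Sigma^t\F,K)$ times in its $p$-th term.

The modules $L_n\otimes J(t)$ are injective \cite{LZ86} and indecomposable \cite{LS}.

\subsection{Margolis homology}

Let $P_b(i)$ be the Milnor basis element dual to $\xi_b^i$. The total operation $\sum_i\epsilon^iP_b(i)$ is multiplicative. It sends $x_r$ to $x_r+\epsilon x_r^{2^b}$ and $z_{r+b}$ to $z_{r+b}+\epsilon z_r^{2^b}$.

Put $P^a_b=P_b(2^a)$, of degree $2^ad_b$. The letter $P$ always denotes some $P^a_b$ with $a<b$. Then $P^2=0$, and we write $H(N;P)=\ker P/\operatorname{im}P$.

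Let $\A(r)$ be the subalgebra generated by $\Sq^1,\dots,\Sq^{2^r}$, with $\A(-1)=\F$. The theorem of Adams and Margolis \cite{AM} says that a bounded below module is free over $\A(r-1)$ if $H(-;P^a_b)$ vanishes on it whenever $a<b$ and $a+b\le r$. By duality this also holds for bounded above modules of finite type.

\begin{lemma}\label{log}
$H(L_n\otimes J(t);P^a_b)$ vanishes in degrees above $2^{a+b}\big(n+1+\log_2(t+1)\big)$.
\end{lemma}

\begin{proof}
Let $R=S_n[z_0,z_1,\dots]$ and $Q=2^{a+b}$. For each variable $y$ there is a variable $y'$ with $P_b(1)y'=y^{2^b}$. The Cartan formula gives
$$P(y^Qf)=y^QPf,\qquad P(y'^{\,2^a}f)+y'^{\,2^a}Pf=y^Qf .$$
So multiplication by $y^Q$ is a null-homotopic chain map, on $R$ and on each quotient of $R$ by $Q$-th powers of variables. These powers form a regular sequence. Dividing by them one at a time and passing to the colimit, we see that $H(R;P)$ injects into the homology of the quotient by all of them.

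The part of weight $t$ of this quotient involves at most $n+1+\log_2(t+1)$ variables, each with exponent less than $Q$. Finally, $L_n$ is a direct summand of $S_n$.
\end{proof}

\begin{proposition}\label{margolis}
Let $n,m\ge1$. Put $r=n$ if $m$ is even and $r=n-1$ if $m$ is odd. For $a<b$, the group $H(\omega_n^mL_n;P^a_b)$ is zero if $a+b\le r$ and nonzero if $a+b=r+1$.
\end{proposition}

The vanishing assertion amounts to known freeness results \cite{Wel,AMa}. Both assertions are proved in the appendix.

\section{Construction of the resolution and minimality}\label{construction}

\subsection{Construction of the morphisms}

For $m\ge0$ put $K_{0,m}=\F$, and for $s\ge1$ put
$$K_{s,m}=L_1^{\otimes s}\Big/\Big(\sum_{r=1}^{s-1}L_1^{\otimes r-1}\otimes L_2\otimes L_1^{\otimes s-r-1}\ +\ L_1^{\otimes s-1}\otimes x^mL_1\Big).$$
For $m=1$ this is the presentation of $J(d_s)$ found in \cite{HSN}. Concatenation gives surjections $L_1\otimes K_{s,m}\to K_{s+1,m}$. Set $C^s=L_{n-s}\otimes K_{s,m}$, and let $f^s$ be the composite
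$$C^s\hookrightarrow L_{n-s-1}\otimes L_1\otimes K_{s,m}\to C^{s+1}.$$
Since $L_{n-s}\subset L_{n-s-2}\otimes L_2$, we have $f^{s+1}f^s=0$.

Call a sequence of integers $(i_1,\dots,i_s)$, or the monomial $x^I$, \emph{admissible} if $i_r\le2i_{r+1}$ for $r<s$ and $i_s\le m$. If $i_r>2i_{r+1}$, the relation (\ref{relation}) rewrites $x^I$ as a sum of monomials in which $i_{r+1}+\dots+i_s$ is larger and the other sums $i_l+\dots+i_s$ are unchanged. So the admissible monomials with positive exponents span $K_{s,m}$. In particular $K_{s,m}$ is finite and vanishes above degree $md_s$.

\subsection{Proof of exactness}

The next proposition lifts (\ref{andrews}). It is a Koszul complex of the kind used in \cite{Hai12}, and the proof follows the leading term argument of \cite[Section 3]{HSN}.

\begin{proposition}\label{koszul}
For $n,m\ge1$, the admissible monomials with positive exponents form a basis of $K_{n,m}$, and the following sequence is exact:
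$$0\to\omega_n^mL_n\to L_n\to L_{n-1}\otimes K_{1,m}\to\cdots\to K_{n,m}\to0 .$$
\end{proposition}

\begin{proof}
The case $n=1$ is clear. Let $n\ge2$ and assume the assertion on bases for $s<n$. Put $i_{n+1}=m/2$. Fix a total degree, and let $X_s$ be the set of positive sequences $(i_1,\dots,i_n)$ of this degree for which $i_r>2i_{r+1}$ holds exactly when $r\le n-s$. For $s<n$, the elements
$$w_{i_1,\dots,i_{n-s}}\otimes x^{(i_{n-s+1},\dots,i_n)},\qquad I\in X_s\sqcup X_{s+1},$$
form a basis of $C^s$ in this degree.

Let $s\le n-2$ and $I\in X_{s+1}$. By (\ref{leading}), $f^s$ sends the basis element of index $I$ to the basis element of index $I$, plus terms whose second factor has higher degree. Hence $\operatorname{rank}f^s\ge|X_{s+1}|$.

Also $\ker f^0$ contains $\omega_n^mL_n$, which has dimension $|X_0|$. By induction on $s$, the sequence is exact at $C^s$ and $\operatorname{rank}f^s=|X_{s+1}|$ for all $s\le n-2$. By definition $K_{n,m}$ is the cokernel of $f^{n-2}$. So the rest of the sequence is exact, and $K_{n,m}$ has dimension $|X_n|$ in the chosen degree.
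\end{proof}

Put $\alpha_s=m-i_s$ and $\alpha_r=2i_{r+1}-i_r$ for $r<s$. The basis of $K_{s,m}$ in degree $md_s-c$ is then indexed by the nonnegative $(\alpha_1,\dots,\alpha_s)$ with
\begin{equation}\label{Kbasis}
\sum_r\alpha_rd_r=c,\qquad\sum_r\alpha_r2^r<2^sm .
\end{equation}
For $s,m\ge1$ there is also an exact sequence in $\U$
\begin{equation}\label{Kseq}
0\to\Sigma^mK_{s-1,2m}\xrightarrow{\ \cdot x_s^m\ }K_{s,m}\to K_{s,m-1}\to0 .
\end{equation}
Indeed $x_{s-1}^ix_s^m=w_{i,m}(x_{s-1},x_s)=0$ in $K_{s,m}$ for $i>2m$, so the first map is defined. It is $\A$-linear because higher powers of $x_s$ vanish. Exactness is read off from the bases.

\subsection{Proof of Theorem \ref{main1}(1)}

Let $Z^s=\ker f^s$, so that $Z^0=\omega_n^mL_n$, $Z^n=K_{n,m}$, and $0\to Z^s\to C^s\to Z^{s+1}\to0$ is exact. The complex $L_{n-s}\otimes E^\bullet_{s,m}$ is an injective resolution of $C^s$. Lift $C^s\to Z^{s+1}$ to resolutions and take the shifted mapping cone. By descending induction on $s$ we obtain an injective resolution of $Z^0$ with the stated terms.

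Write its differential as a matrix between the summands $L_j\otimes J(t)$. An entry that changes $j$ is not an isomorphism, since $[L_j\otimes J(t)]$ has a pole of order $j$ at $q=1$. An entry that preserves $j$ has the form $1\otimes\varphi$, where $\varphi$ is an entry of the differential of a minimal resolution. Such a $\varphi$ kills the socle, so this entry is not an isomorphism either.

Indecomposable injectives have local endomorphism rings. The differential therefore lies in the radical, and cannot be split injective on a nonzero summand. Its kernel is thus essential in each term, which is minimality. \qed

\medskip
In particular
\begin{equation}\label{max}
\idim(\omega_n^mL_n)=\max_{0\le s\le n}\big(s+\idim K_{s,m}\big).
\end{equation}

\section{The injective envelope of $K_{s,m}$}\label{envelope}

\subsection{A presentation with negative exponents}

We enlarge $K_{s,m}$ by allowing Laurent monomials, in the spirit of James periodicity and of the negative multiples of the regular representation in \cite{Tak}.

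Let $s\ge1$ and $m\ge0$. Let $W_{s,m}$ be the quotient of the $\A$-module $\F[x_1^{\pm1},\dots,x_s^{\pm1}]$ by the span of the monomials in which, for some $j$, the last $j$ exponents have sum greater than $md_j$. For arbitrary integers $i>2j$, read (\ref{relation}) as a power series in $\theta$. If $v$ is a Laurent monomial in the variables other than $x_r,x_{r+1}$, then only finitely many terms of
$$v\,w_{i,j}(x_r,x_{r+1})$$
are nonzero in $W_{s,m}$. Let $\Gamma_{s,m}$ be the quotient of $W_{s,m}$ by all these elements. It is an $\A$-module, because the $w_{i,j}$ span the $\A$-module $L_2[\omega_2^{-1}]$ and expansion in $\theta$ commutes with the Steenrod operations.

\begin{lemma}\label{periodic}
The admissible monomials form a basis of $\Gamma_{s,m}$, so that
$$[\Gamma_{s,m}]=q^{md_s}\prod_{r=1}^s(1-q^{-d_r})^{-1}.$$
In any given finite range of degrees, $\Gamma_{s,m}$ is isomorphic to $\Sigma^{-Nd_s}K_{s,m+N}$, compatibly with Steenrod operations, for all sufficiently large powers $N$ of $2$.
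\end{lemma}

\begin{proof}
The rewriting process of Section \ref{construction} terminates, since the sums $i_l+\dots+i_s$ are bounded above in $W_{s,m}$. So the admissible monomials span.

Put $\mu=x_1^{2^{s-1}}\cdots x_{s-1}^2x_s$. We claim that a linear relation among monomials in $\Gamma_{s,m}$ becomes, after multiplication by $\mu^N$, a relation in $K_{s,m+N}$ for all large $N$. Multiplication by $\mu^N$ is a linear isomorphism $W_{s,m}\to W_{s,m+N}$. With $N'=2^{s-r-1}N$ and $\theta=x_{r+1}/x_r$ we have
$$\mu^N\,v\,w_{i,j}\cdot(1+\theta^{N'})=v'\,w_{i+2N',\,j+N'}$$
for a monomial $v'$ in the other variables. For large $N$, the term containing $\theta^{N'}$ vanishes in $W_{s,m+N}$, and the right side is a defining relation of $K_{s,m+N}$. The monomials of $L_1^{\otimes s}$ that vanish in $W_{s,m+N}$ also vanish in $K_{s,m+N}$, because $K_{j,m+N}$ is zero above degree $(m+N)d_j$. A given relation uses finitely many of the elements $v\,w_{i,j}$, so the claim follows.

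Linear independence now follows from Proposition \ref{koszul}. By (\ref{Kbasis}), multiplication by $\mu^N$ matches the two bases in any finite range once $N$ is large. It respects Steenrod operations in that range by the claim, since $\Sq^i(\mu^Ny)=\mu^N\Sq^iy$ for $i<N$.
\end{proof}

Comparing bases, we see that $K_{s,m}$ is a submodule of $\Gamma_{s,m}$.

\begin{proposition}\label{free}
Let $s,m\ge1$. The module $\Gamma_{s,m}$ is free over $\A(s-1)$ if $m$ is even, and over $\A(s-2)$ if $m$ is odd.
\end{proposition}

\begin{proof}
Let $P$ belong to the subalgebra in question, and let $N$ be even. By Proposition \ref{margolis}, $H(\omega_s^{m+N}L_s;P)=0$.

By Lemma \ref{log}, there is a $c$ such that $H(L_j;P)$ vanishes above degree $c$ for all $j\le s$. Filtering the second factor by degree shows that, for $j<s$, the group $H(L_{s-j}\otimes K_{j,m+N};P)$ vanishes above degree $(m+N)d_{s-1}+c$. The long exact sequences obtained from Proposition \ref{koszul} give the same bound for $H(K_{s,m+N};P)$.

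This bound minus $Nd_s$ tends to $-\infty$ with $N$. Lemma \ref{periodic} gives $H(\Gamma_{s,m};P)=0$, and the theorem of Adams and Margolis applies.
\end{proof}

\begin{lemma}\label{filtration}
There are submodules $K_{s,m}=F_0\subset F_1\subset\dots\subset F_s=\Gamma_{s,m}$ with
$$F_j/F_{j-1}\cong\Gamma_{j,0}\otimes K_{s-j,m}.$$
\end{lemma}

\begin{proof}
Let $F_j$ be spanned by the monomials whose last $s-j$ exponents are positive. Concatenation is an $\A$-linear surjection
$$\F[x_1^{\pm1},\dots,x_j^{\pm1}]\otimes K_{s-j,m}\to F_j .$$
Suppose that such a monomial has $i_l+\dots+i_j>0$ for some $l\le j$. Rewrite it using only relations in the first $j$ variables. The resulting monomials still satisfy this inequality, and they have $i_r\le2i_{r+1}$ for $r<j$. This forces $i_j>0$, so they lie in $F_{j-1}$.

We obtain a surjection $\Gamma_{j,0}\otimes K_{s-j,m}\to F_j/F_{j-1}$. An admissible sequence is uniquely the concatenation of an admissible sequence of nonpositive integers and one of positive integers, and every such concatenation is admissible. Counting dimensions in each degree shows that all these surjections are isomorphisms.
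\end{proof}

\subsection{Proof of Theorem \ref{main1}(2)}

We compute the socle of $K_{s,m}$. The answer is a counterpart of the results of Inoue \cite{Ino} and Hai \cite{Hai13} on generators of $M_n$ and $\omega_n^kM_n$, which we do not use.

Let $s\ge1$, and let $m=2k$ or $2k+1$. Since $w_{i,j}^2=w_{2i,2j}$, squaring defines a linear map $\phi\colon K_{s,k}\to K_{s,m}$. It is injective, and its image is spanned by the basis monomials with even exponents. It satisfies $\Sq^{2i}\phi=\phi\Sq^i$ and $\Sq^{2i+1}\phi=0$.

\begin{lemma}\label{squares}
For $k\ge1$, $\Soc K_{s,2k}=\phi(\Soc K_{s,k})$.
\end{lemma}

\begin{proof}
By Proposition \ref{free}, $\Gamma_{s,2k}$ is free over the exterior algebra on the Milnor derivations $P^0_1,\dots,P^0_s$, which have degrees $d_1,\dots,d_s$. Their common kernel therefore has Poincar\'e series
$$[\Gamma_{s,2k}]\prod_{r=1}^s(1+q^{-d_r})^{-1}=q^{2kd_s}\prod_{r=1}^s(1-q^{-2d_r})^{-1}.$$
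This series also counts the admissible monomials with even exponents. These lie in the kernel, so they span it. Every element of $\Soc K_{s,2k}$ thus has the form $\phi(y)$, and $y$ lies in the socle because $\phi$ is injective.
\end{proof}

For $m=2k+1$, the lemma shows that $\Soc K_{s,m}\to\Soc K_{s,m-1}$ is onto, since $\phi(\Soc K_{s,k})$ lifts to $\Soc K_{s,m}$. Put $\sigma_{s,m}=[\Soc K_{s,m}]$. With (\ref{Kseq}) we get
$$\sigma_{s,2k}(q)=\sigma_{s,k}(q^2),\qquad\sigma_{s,m}=\sigma_{s,m-1}+q^m\sigma_{s-1,2m}\quad(m\text{ odd}).$$
Together with $\sigma_{0,m}=1$, and $\sigma_{s,0}=0$ for $s\ge1$, these relations determine $\sigma_{s,m}$.

The polynomials
$$\sum_{s=u_1\ge\dots\ge u_h\ge0}q^{2^{k_1}d_{u_1}+\dots+2^{k_h}d_{u_h}}$$
satisfy the same relations. For the second one, separate the terms with $u_h=0$ from those with $u_h\ge1$, and use $d_u=1+2d_{u-1}$. This gives the stated envelope. \qed

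\subsection{Proof of Theorem \ref{main2}}

Suppose that $m\in\{1,2,4\}$. By Theorem \ref{main1}(2), $K_{s,m}$ embeds in $J(md_s)$. For $m=1$ and $m=2$, conditions (\ref{Jbasis}) and (\ref{Kbasis}) have the same solutions, so this embedding is an isomorphism.

Put $\beta(t)=\dim J(t)$. Sorting monomials according to whether they contain $z_0$ gives $\beta(2t)=\beta(2t-2)+\beta(t)$. By (\ref{Kseq}),
$$\dim K_{s,4}=\dim K_{s+1,2}-\dim K_{s+1,1}=\beta(2d_{s+1})-\beta(d_{s+1})=\beta(4d_s).$$
So $K_{s,4}\cong J(4d_s)$ as well. Theorem \ref{main1}(1) now gives the displayed resolution, and (3) implies (1). By (\ref{max}), (1) implies (2).

Suppose that $m\notin\{1,2,4\}$, and put $t=md_n$. If $2c\le t$, the inequality in (\ref{Jbasis}) is automatic, because $2^r\le2d_r$. Hence $\dim J(t)^{t-c}\ge\dim K_{n,m}^{t-c}$ for such $c$.

If $m\ge6$, we may take $c=d_{n+1}$. The solution $\alpha_{n+1}=1$ then makes the inequality strict.

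If $m=3$ or $5$, we may take $c=2^{n-1}$. Besides $J(t)$, the envelope contains the summand $J(t-c)$, indexed by $(u_1,u_2)=(n,n-1)$.

In both cases $E^0_{n,m}$ is larger than $K_{n,m}$ in degree $t-c$. So (2) implies (3). \qed

\section{The length of the resolution}\label{length}

\subsection{A uniform vanishing line}

For $r\ge0$ put $b_r=\min(\lceil r/2\rceil+1,\,4)$ and $\delta_r=2^{r+1}-2^{r+1-b_r}$. Thus
$$\delta_0,\dots,\delta_4=1,\ 3,\ 6,\ 14,\ 28,\qquad\delta_r=\tfrac{15}{16}\,2^{r+1}\quad(r\ge5).$$
For a fixed $r$, the following is a case of the theorem of Anderson and Davis \cite{AD}. We need an intercept independent of $r$, and obtain it by the method of Miller and Wilkerson \cite{MW}.

\begin{lemma}\label{line}
There is an absolute constant $C_0$ with the following property. Let $N$ be an $\A$-module of finite type that is zero above degree $e$ and free over $\A(r-1)$. If $\Ext^p_\A(\Sigma^t\F,N)\ne0$, then $p\le C_0+(e-t)/\delta_r$.
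\end{lemma}

\begin{proof}
For a sub-Hopf algebra $B$, let $V(B,c)$ be the assertion that $\Ext_B^p(\Sigma^t\F,N)\neq0$ implies $p\le c+(e-t)/\delta_r$. Free modules over $\A(r-1)$ are injective, so $V(\A(r-1),0)$ holds.

For $B'\subset B$, let $Y$ be the kernel of $B\otimes_{B'}\F\to\F$. There is an exact sequence
$$\Ext_B^{p-1}(\Sigma^tY,N)\to\Ext_B^p(\Sigma^t\F,N)\to\Ext^p_{B'}(\Sigma^t\F,N).$$
It has two consequences.

(a) If $Y$ is zero below degree $\delta_r$, then $V(B',c)$ implies $V(B,c)$. To see this, filter $Y$ by degree and use induction on $p$. Only finitely many degrees of $Y$ contribute.

(b) Suppose that $Y$ has dimension one and that the extension class $\eta\in\Ext^1_B(\F,Y)$ satisfies $\eta^\nu=0$. Then $V(B',c)$ implies $V(B,c+\nu)$. Indeed, every nonzero class has the form $\eta^jy$, where $j<\nu$ and $y$ has nonzero restriction to $B'$.

Let $B_l^r\subset\A(r)$ be dual to $\A(r)_*/(\xi_1^{2^r},\dots,\xi_l^{2^{r+1-l}})$, and consider the chain
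$$\A(r-1)\subset B^r_{b_r-1}\subset\dots\subset B^r_1\subset B^r_0=\A(r)\subset\A .$$
For the first inclusion $Y$ begins in degree $\delta_r$, and for the last in degree $2^{r+1}$. So (a) applies to both.

For $1\le l\le b_r-1$, the inclusion $B_l^r\subset B_{l-1}^r$ has index two. Its class $\eta_l^r$ is represented by the primitive element $\xi_l^{2^{r+1-l}}$ of $(B^r_{l-1})_*$. Here $l\le3$ and $r\ge2l-1$.

By Wilkerson's theorem \cite{Wil}, a cohomology class of a finite sub-Hopf algebra of $\A$ is nilpotent if it restricts to zero on every commutative sub-Hopf algebra. This applies to $\eta_l^{2l-1}=[\xi_l^{2^l}]$, because a sub-Hopf algebra on which $\xi_l^{2^l}$ is nonzero contains $P_l^0$ and $P_l^l$, and these do not commute. Choose $\nu$ such that $(\eta_l^{2l-1})^\nu=0$ for $l=1,2,3$.

Squaring is a degree-doubling map of Hopf algebras $(B_{l-1}^r)_*\to(B_{l-1}^{r+1})_*$. In cohomology it sends $\eta_l^r$ to $\eta_l^{r+1}$. Hence $(\eta_l^r)^\nu=0$ for all $r\ge2l-1$, and (b) gives the lemma with $C_0=3\nu$.
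\end{proof}

By Proposition \ref{free}, the lemma applies to $\Gamma_{i,m}$ with $e=md_i$, and with $r=i$ or $r=i-1$ according as $m$ is even or odd. For $i=1,2,\dots$ the ratios $d_i/\delta_r$ are
\begin{align*}
m\text{ even}:&\quad\tfrac13,\ \tfrac12,\ \tfrac12,\ \tfrac{15}{28},\quad\text{then less than }\tfrac8{15};\\
m\text{ odd}:&\quad1,\ 1,\ \tfrac76,\ \tfrac{15}{14},\ \tfrac{31}{28},\quad\text{then less than }\tfrac{16}{15}.
\end{align*}
Their maximum over $i\le n$ is $c_n$.

\subsection{From stable to unstable extension groups}

We use the Grothendieck spectral sequence for the derived functors $D_j$ of destabilization, as in \cite[Section 5]{HSN}. For $K$ unstable it reads
\begin{equation}\label{ss}
\Ext^p_\U(D_j\Sigma^t\F,K)\Longrightarrow\Ext_\A^{p+j}(\Sigma^t\F,K).
\end{equation}
For $t,j\ge1$, Lannes and Zarati \cite{LZ87} identify $D_j\Sigma^t\F$ with the $(t+j)$-fold suspension of the ideal generated by $\omega_j^{t+j-1}$ in the Dickson algebra of rank $j$. In particular it is concentrated in degrees greater than $2^jt$.

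\begin{proposition}\label{estimate}
Let $s,m\ge1$ and suppose that $\Ext_\U^p(\Sigma^t\F,K_{s,m})\ne0$. Then $t\ge1$, and there are integers $1\le i\le s$ and $t'\ge t$ such that
$$p\le c_sm+(s-i)+2\log_2t'-t'/2^{i+1}+C_0 .$$
\end{proposition}

\begin{proof}
We have $t\ge1$ because $\F$ is projective in $\U$ and $K_{s,m}$ is zero in degree $0$.

If $\Ext^p_\A(\Sigma^t\F,K_{s,m})=0$, then (\ref{ss}) shows that $\Ext_\U^{p-j-1}(D_j\Sigma^t\F,K_{s,m})\ne0$ for some $j\ge1$. Filter $D_j\Sigma^t\F$ by degree; the part above $md_s$ contributes nothing. We get $\Ext_\U^{p-j-1}(\Sigma^{t_1}\F,K_{s,m})\ne0$ for some $t_1\ge2^jt$, and then $j+1\le2\log_2(t_1/t)$. Repeating this step, we reach $p_2$ and $t_2\ge t$ with
$$\Ext_\A^{p_2}(\Sigma^{t_2}\F,K_{s,m})\ne0,\qquad p\le p_2+2\log_2t_2 .$$

By Lemma \ref{filtration}, either $\Ext_\A^{p_2}(\Sigma^{t_2}\F,\Gamma_{s,m})\ne0$, or
$$\Ext_\A^{p_2-1}(\Sigma^{t_2}\F,\Gamma_{j,0}\otimes K_{s-j,m})\neq0$$
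for some $j\ge1$. In the second case, filter $\Gamma_{j,0}$ by degree. It is concentrated in degrees $\le0$, and only finitely many degrees contribute. So $\Ext_\A^{p_2-1}(\Sigma^{t_3}\F,K_{s-j,m})\ne0$ for some $t_3\ge t_2$. This forces $s-j\ge1$, since $t_3>0$.

Repeating this step, we reach $1\le i\le s$, $t'\ge t_2$ and $p'\ge p_2-(s-i)$ with $\Ext_\A^{p'}(\Sigma^{t'}\F,\Gamma_{i,m})\ne0$. Lemma \ref{line} gives
$$p'\le C_0+(md_i-t')/\delta_r\le C_0+c_sm-t'/2^{i+1},$$
and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

Since $2\log_2x-x\le1$ for $x>0$, we have $2\log_2t'-t'/2^{i+1}\le2i+3$. Proposition \ref{estimate} gives
$$\idim K_{s,m}\le c_sm+2s+C_0+3 .$$
The upper bound, and the lower bound $n$, now follow from (\ref{max}).

For the remaining bound, consider the pairs $(s,P)$ given by
$$(1,P^0_1),\ (3,P_2^1)\quad(m\text{ odd}),\qquad(1,P_2^0),\ (2,P_2^1),\ (4,P_3^2)\quad(m\text{ even}).$$
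In each case $d_s/|P|=c_s$, and $H(\omega_s^mL_s;P)\ne0$ by Proposition \ref{margolis}. For every $n$, one of the pairs has $s\le n$ and $c_s=c_n$. By (\ref{max}) the injective dimension is nondecreasing in $n$. So it suffices to treat $\omega_s^mL_s$ for these pairs.

A nonzero class of $H(\omega_s^mL_s;P)$ has some degree $e\ge md_s$. Break the finite resolution $\I^\bullet_{s,m}$ into short exact sequences. The long exact homology sequences show that, for some $p$, the group $H(\I^p_{s,m};P)$ is nonzero in degree $e-p|P|$. Choose a summand $L_{s-j}\otimes J(t)$ of $\I^p_{s,m}$ with nonzero homology in this degree. Lemma \ref{log} gives
\begin{equation}\label{lower}
p\ge c_sm-32\big(5+\log_2(t+1)\big).
\end{equation}

It remains to bound $t$. If $j=0$, then $t=0$. Otherwise $\Ext_\U^{p-j}(\Sigma^t\F,K_{j,m})\ne0$. As $j\le s\le4$, Proposition \ref{estimate} provides $t'\ge t$ with
$$p\le c_sm+7+C_0+2\log_2t'-t'/32 .$$
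Comparing with (\ref{lower}), we get $t'/32\le167+C_0+34\log_2(t'+1)$. So $t'$, and hence $t$, is bounded by an absolute constant. Now (\ref{lower}) gives $p\ge c_sm-C$, and $\I^p_{s,m}\ne0$. \qed

\section{Homological applications}\label{applications}

\begin{corollary}
For a finite unstable module $M$ and $n,m\ge1$,
$$\Ext^p_\U(M,\omega_n^mL_n)\cong\Ext_\U^{p-n}(M,K_{n,m}).$$
The group $\bigoplus_t\Ext^p_\U(\Sigma^t\F,\omega_n^mL_n)$ vanishes for $p<n$. For $p=n$ it has dimension $\binom{n+h-1}{n}$, where $h$ is the number of ones in the binary expansion of $m$.
\end{corollary}

\begin{proof}
For $j\ge1$, the module $L_j\otimes J(t)$ is filtered by suspensions of $L_j$, so it has no nonzero finite submodule. Now apply Theorem \ref{main1}.
\end{proof}

The last result shows that, for any fixed $n$, every group $\Ext_\A^{p,k}(\F,\F)$ can be read from the multiplicities in our resolutions.

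\begin{proposition}\label{hard}
Let $n\ge1$, $m=2^r-1\ge3$ and $2t\ge m$. The multiplicity of $L_{n-1}\otimes J(t)$ in $\I^{p+1}_{n,m}$ exceeds its multiplicity in $\I^{p+1}_{n,m-1}$ by $\dim\Ext_\A^{p,m-t}(\F,\F)$.
\end{proposition}

\begin{proof}
The class $x^{2^r-1}$ is not in the image of any $\Sq^i$, $i>0$. Hence $K_{1,m}\cong K_{1,m-1}\oplus\Sigma^m\F$. By Theorem \ref{main1}, the difference of the multiplicities is $\dim\Ext^p_\U(\Sigma^t\F,\Sigma^m\F)$. For $j\ge1$, the module $D_j\Sigma^t\F$ lies in degrees greater than $m$. So (\ref{ss}) identifies this group with $\Ext_\A^{p,m-t}(\F,\F)$.
\end{proof}

\section{Appendix: Margolis homology of the Steinberg summand}

Fix $P=P^a_b$ with $a<b$.

\begin{lemma}\label{Mn}
$H(M_n;P)$ is zero for $n>a+b$ and nonzero for $n=a+b$.
\end{lemma}

\begin{proof}
Put $y_i=x_i^{2^a}$, $S'=\F[y_1,\dots,y_n]$ and $\mathfrak a=(y_1,\dots,y_n)S_n$. On $S'$, the operation $P$ is the derivation $y_i\mapsto y_i^{2^b}$. For $f\in S_n$ and $g\in S'$ we have $P(fg)=fPg+gPf$. Moreover $Pf\in\mathfrak a^{2^b}$, because each of its terms is divisible by a product of $2^a$ elements of the form $x_i^{2^b}$.

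Give the degree $e$ part of $\mathfrak a^j$ the filtration index $2^aj-e$. Then $(S_n,P)$ is a filtered complex of $\GL_n(\F)$-modules, and the filtration is finite in each degree. The associated graded complex is $(S_n/\mathfrak a\otimes S',\,1\otimes P)$, whose homology is
$$G=S_n/\mathfrak a\otimes\F[y_1^2,\dots,y_n^2]/(y_1^{2^b},\dots,y_n^{2^b}).$$
We obtain a spectral sequence from the finite-dimensional space $e_nG$ to $H(M_n;P)$. Its differentials have degree $2^ad_b$. So, if $\zeta\in\mathbb C$ is a primitive $2^{a+1}$-th root of unity,
\begin{equation}\label{euler}
\dim H(M_n;P)\le[e_nG](1),\qquad[H(M_n;P)](\zeta)=[e_nG](\zeta).
\end{equation}

The dimension of $e_nX$ is a linear function of the Brauer character of $X$. For $g\in\GL_n(\F)$ of odd order, let $\lambda_1,\dots,\lambda_n$ be the complex lifts of its eigenvalues on linear forms. Let $\kappa$ be the number of them equal to $1$, and put $\Delta(q)=\prod_i(1-\lambda_iq)$. The $\lambda_i$ are permuted by squaring, so $\Delta(q)\Delta(-q)=\Delta(q^2)$ and $\Delta(-1)=2^\kappa$. The graded character of $G$ at $g$ is
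$$\frac{\Delta(q^{2^a})}{\Delta(q)}\cdot\frac{\Delta(q^{2^{a+b}})}{\Delta(q^{2^{a+1}})}.$$
Its values at $q=1$ and $q=\zeta$ are $2^{(a+b-1)\kappa}$ and $2^{b\kappa}/\Delta(\zeta)$.

Let $T$ be Lannes' functor. The module $T^cS_n$ is the tensor product of $S_n$ with the functions on $\Hom(\F^c,\F^n)$, so its graded character is $2^{c\kappa}/\Delta(q)$. Therefore
\begin{equation}\label{character}
[e_nG](1)=[T^{a+b-1}M_n](0),\qquad[e_nG](\zeta)=[T^bM_n](\zeta),
\end{equation}
where the series on the right are viewed as rational functions.

By Carlisle--Kuhn and Harris--Shank, $TL_n\cong L_n\oplus(S_1\otimes L_{n-1})$; see \cite{HaS} and \cite[Section 4]{HS}. The functor $T$ commutes with tensor products and $TS_1\cong S_1\oplus S_1$. Hence
$$\sum_{n\ge0}[T^cM_n]\,u^n=(1+u)\prod_{i=0}^{c-1}\Big(1+\frac{2^iu}{1-q}\Big)\sum_{n\ge0}\ell_nu^n .$$
For $c=a+b-1$ and $q=0$ this is a polynomial of degree $a+b$ in $u$. With (\ref{euler}) and (\ref{character}), this proves the vanishing.

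Now take $c=b$ and $q=\zeta$. For $n\ge1$, the coefficient of $u^n$ in $\big(1+\frac u{1-\zeta}\big)\sum_j\ell_j(\zeta)u^j$ is
$$\ell_{n-1}(\zeta)\,\frac{1-\zeta^{2^n}}{(1-\zeta)(1-\zeta^{d_n})}.$$
It is nonzero exactly when $n\le a$. The whole expression is thus a polynomial of degree exactly $1+(b-1)+a$. By (\ref{euler}) and (\ref{character}), $H(M_{a+b};P)\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{margolis}]
Suppose first that $n\ge a+b$. The total operation sends $\omega_n=\det(x_j^{2^i})_{0\le i<n,\,1\le j\le n}$ to
$$\det\big(x_j^{2^i}+\epsilon^{2^i}x_j^{2^{i+b}}\big).$$
Modulo $\epsilon^{2^a}$ only the rows $i<a$ change, and each changes by a multiple of the row $i+b<n$. So $\omega_n$ is fixed modulo $\epsilon^{2^a}$, and $\omega_n^2$ is fixed modulo $\epsilon^{2^{a+1}}$. Multiplication by $\omega_n^2$ therefore commutes with $P$. Up to a shift of degree, the complex $(\omega_n^mL_n,P)$ is thus $(L_n,P)$ for even $m\ge0$ and $(M_n,P)$ for odd $m$.

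Since $L_n$ is a summand of $M_{n+1}$, Lemma \ref{Mn} shows that $H(L_n;P)=0$. The same lemma settles both assertions for odd $m$.

There remains the case $m=2k\ge2$ and $a+b=n+1$. Consider the sequence (\ref{takayasu}):
$$0\to\omega_{n+1}^kL_{n+1}\to\omega_{n+1}^{k-1}L_{n+1}\to\Sigma^k\omega_n^{2k}L_n\to0 .$$
By what was just proved, exactly one of the first two terms has nonzero $P$-homology. So the third term has nonzero $P$-homology.
\end{proof}

\end{document}
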